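\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\Op}{\Omega_{\mathrm p}}
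\newcommand{\Of}{\Omega_{\mathrm f}}
\newcommand{\Gp}{\Gamma_{\mathrm p}}
\newcommand{\Gf}{\Gamma_{\mathrm f}}
\newcommand{\sigp}{\sigma_{\mathrm p}}
\newcommand{\sigf}{\sigma_{\mathrm f}}
\newcommand{\BUC}{\mathrm{BUC}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Strong solutions of the viscoelastic Navier--Stokes--Biot system]
{Strong solutions of the viscoelastic Navier--Stokes--Biot system:
An approach by the method of continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof of a theorem of Binz, Hieber and Roy: the
three-dimensional Navier--Stokes equations, coupled to a viscoelastic Biot medium by
Beavers--Joseph--Saffman conditions, have a unique strong solution, which is global for
small data. All critical and subcritical exponents of their theorem are covered. Maximal
regularity on the half-line is derived from the classical theory of the uncoupled heat,
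Lam\'e and Stokes equations by one energy inequality and the method of continuity.
No spectral analysis is needed.
\end{abstract}

\maketitle

\section{Introduction}

We consider a saturated porous solid surrounded by an incompressible viscous fluid. The
solid obeys Biot's equations \cite{Bio:41,Bio:56} with Kelvin--Voigt damping, and the fluid
obeys the Navier--Stokes equations. The two meet along a fixed interface, on which the slip
law of Beavers, Joseph and Saffman \cite{BJ:67,Saf:71} is imposed.

Much of the analysis of such models takes place in the energy space. The linear
Biot--Stokes system is treated in \cite{Sho:05,AGW:25,AW:25}, the coupling to the
Navier--Stokes equations in \cite{Ces:17}, and moving interfaces in \cite{KCM:24}. Strong
solutions are constructed in \cite{BHR:25} for the Navier--Stokes--Darcy system and in
\cite{BCST:26} for a regularized poroelastic plate model. For the present system, Binz,
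Hieber and Roy \cite[Theorem 4.1]{BHR:26} obtained local strong well-posedness in
time-weighted $\rL^r$-$\rL^q$-spaces and global existence for small data, including data in
critical Besov spaces. Theirs is the only proof known to us.

That proof studies the linearization as an operator matrix with coupled domain and
non-compact resolvent. The spectrum is located by functional calculus, a spectral mapping
theorem for operator matrices, and several perturbation steps. Maximal regularity comes
from a boundary perturbation theorem in extrapolation spaces. The admissible data are found
by computing the interpolation spaces of the coupled domain.

The purpose of this article is to prove the same result, Theorem~\ref{thm:main} below,
without any of these steps. The statement printed in \cite{BHR:26} needs a change of sign in
the slip law and two conditions on the data that its own conclusion forces. These points
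are explained in Remark~\ref{rem:comparison}.

Our approach is as follows. If $u$ is the displacement and $\delta$ the viscoelastic
parameter, then $u+\delta\partial_tu$, the pore pressure and the fluid velocity solve three
parabolic problems, coupled only through terms of lower order. Solving the uncoupled
problems turns the linearized system into an equation $(I-\cK)z=y$. We then use two
observations.
\begin{itemize}
\item If all lower order terms are multiplied by $\theta\in[0,1]$, the system remains
dissipative, uniformly in $\theta$. For $q\geq2$ this gives a uniform a priori estimate for
$I-\theta\cK$ on the whole half-line. Hence $I-\cK$ is invertible.
\item The operator $\cK$ improves integrability in space, so the case $q<2$ reduces to the
case $q\geq 2$.
\end{itemize}
Solvability and global bounds are thus obtained together. Apart from standard facts on
function spaces, the one result we quote is maximal regularity for the \emph{uncoupled}
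heat, Lam\'e and Stokes problems with a large shift (Proposition~\ref{prop:classical}).

Several ingredients are borrowed. The unknown $u+\delta\partial_tu$ and the fact that the
interface terms are of lower order are already used in \cite{BHR:26}. The cancellation of
the pressure terms in the energy is the basis of the weak theory
\cite{Sho:05,Ces:17,AGW:25}. Adding a small cross term to the energy is the usual device for
damped waves, see e.g.\ \cite{HZ:88}. The passage to $q<2$ is an elementary instance of the
factorization idea developed in \cite{GMM:17}. The nonlinear step is Kato's scheme
\cite{Kat:84} in the weighted spaces of \cite{PSW:18}.

Sections~\ref{sec:model} and~\ref{sec:framework} describe the model and the function spaces,
and Section~\ref{sec:main} states the theorem. The system is rewritten in
Section~\ref{sec:memory}, and $\cK$ is defined in Section~\ref{sec:lin}.
Section~\ref{sec:energy} contains the energy inequality, from which maximal regularity is
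deduced in Section~\ref{sec:mr}. The proof is completed in Section~\ref{sec:wp}.

\section{Description of the model}\label{sec:model}

Let $\Op,\Of\subset\R^3$ be disjoint bounded domains with smooth boundaries
$\partial\Op=\Gamma\cup\Gp$ and $\partial\Of=\Gamma\cup\Gf$. The interface $\Gamma$, the
inner boundary $\Gp$ and the outer boundary $\Gf$ are non-empty, closed and pairwise
disjoint. We denote by $n$ the unit normal on $\Gamma$ pointing \emph{out of the fluid}, and
by $a_\tau=a-(a\cdot n)n$ the tangential part of a vector $a$.

The unknowns are the displacement $u$ and the pore pressure $p$ in $\Op$, and the velocity
$v$ and the pressure $\pi$ in $\Of$. Fix $\alpha,\beta,\delta,k,\mu_{\mathrm p}>0$ and
$\lambda_{\mathrm p}\geq0$. With $\varepsilon(u)=\frac12(\nabla u+\nabla u^\top)$ put
\[
S(u)=2\mu_{\mathrm p}\varepsilon(u)+\lambda_{\mathrm p}(\dv u)\mathbb I,\qquad
\sigp=S(u+\delta\partial_tu)-\alpha p\,\mathbb I,\qquad
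\sigf=2\varepsilon(v)-\pi\mathbb I .
\]
The equations are
\begin{align}
\partial_t^2u-\dv\sigp&=0, & \partial_t(p+\alpha\dv u)-k\Delta p&=0
 &&\text{in }(0,T)\times\Op, \tag{Biot}\label{eq:biot}\\
\partial_tv-\dv\sigf+v\cdot\nabla v&=0, & \dv v&=0
 &&\text{in }(0,T)\times\Of. \tag{NSE}\label{eq:nse}
\end{align}
Conservation of mass, the balance of stresses and the slip law on $(0,T)\times\Gamma$ read
\begin{equation}\tag{ICC}\label{eq:icc}
v\cdot n=(\partial_tu-k\nabla p)\cdot n,\qquad
\sigp n=\sigf n=-pn-\beta(v-\partial_tu)_\tau .
\end{equation}
Finally, we require
\begin{equation}\label{eq:ibc}
u=0,\ p=0\ \text{ on }\Gp,\qquad v=0\ \text{ on }\Gf,\qquad
(u,\partial_tu,p,v)|_{t=0}=(u_0,u_1,p_0,v_0).
\end{equation}

\section{Functional analytic framework}\label{sec:framework}

All functions are real. Throughout,
\[
q,r\in(1,\infty),\qquad \mu\in(1/r,1],\qquad s:=2\mu-2/r\in(0,2).
\]
The space $\rL^r_\mu(0,T;E)$ has the norm $\|t^{1-\mu}f\|_{\rL^r(0,T;E)}$. The corresponding
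first order Sobolev space is $\rH^{1,r}_\mu$, and
$\rH^{1/2,r}_\mu=[\rL^r_\mu,\rH^{1,r}_\mu]_{1/2}$.

Let $(\Omega,\Sigma)$ be $(\Op,\Gp)$ or $(\Of,\Gf)$. The spaces $\rH^{1,q}_\Sigma(\Omega)$ and,
for $s>1/q$, $\rB^s_{q,r,\Sigma}(\Omega)$ consist of the Sobolev and Besov functions with
zero trace on $\Sigma$. For $s<1/q$ we put $\rB^s_{q,r,\Sigma}(\Omega)=\rB^s_{q,r}(\Omega)$.
The Lions--Magenes space $\rB^{1/q}_{q,r,\Sigma}(\Omega)$ consists of the restrictions to
$\Omega$ of those functions in $\rB^{1/q}_{q,r}(\R^3)$ that vanish on a fixed thin open
collar $O_\Sigma\subset\R^3\setminus\overline\Omega$ along $\Sigma$. It carries the quotient
norm. We set
\[
\rL^q_\sigma=\{v\in\rL^q(\Of)^3:\ \dv v=0,\ \text{the normal trace of $v$ on $\Gf$ is zero}\}.
\]

We shall work with triples $z=(w,p,v)$, where $w$ is a vector field on $\Op$. Symbols such as
$\rL^q$ and $\rH^{2,q}$ are applied componentwise, and $\|\cdot\|_q$ is the $\rL^q$-norm. Let
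\begin{align*}
\bX^q&=\rL^q(\Op)^3\times\rL^q(\Op)\times\rL^q_\sigma,\\
\bV^q&=\bX^q\cap\bigl(\rH^{1,q}_{\Gp}(\Op)^3\times\rH^{1,q}_{\Gp}(\Op)
        \times\rH^{1,q}_{\Gf}(\Of)^3\bigr),\\
\bZ^s_{q,r}&=\bX^q\cap\bigl(\rB^s_{q,r,\Gp}(\Op)^3\times\rB^s_{q,r,\Gp}(\Op)
        \times\rB^s_{q,r,\Gf}(\Of)^3\bigr),
\end{align*}
and
\begin{gather*}
\E_0^q=\rL^r_\mu(\R_+;\rL^q),\qquad
\E_{1/2}^q=\rH^{1/2,r}_\mu(\R_+;\rL^q)\cap\rL^r_\mu(\R_+;\rH^{1,q}),\\
\E_1^q=\rH^{1,r}_\mu(\R_+;\bX^q)\cap\rL^r_\mu(\R_+;\rH^{2,q}\cap\bV^q),\qquad
{}_0\E_1^q=\{z\in\E_1^q:z(0)=0\}.
\end{gather*}
Thus $\E^q_1$ includes the Dirichlet conditions and $\dv v=0$, but no condition on $\Gamma$.
We write $\E_1^q(T)$ for the same space over $(0,T)$. Its elements extend to $\E_1^q$ by
reflection at $T$ and a cut-off.

The trace theorem and the mixed derivative theorem \cite[Sections 3.4 and 4.5]{PS:16} give
\begin{equation}\label{eq:trace}
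\rH^{1,r}_\mu(\R_+;\rL^q)\cap\rL^r_\mu(\R_+;\rH^{2,q})\hookrightarrow
\BUC([0,\infty);\rB^s_{q,r})\cap\rH^{1/2,r}_\mu(\R_+;\rH^{1,q}),
\end{equation}
and evaluation at $t=0$ has a bounded right inverse from $\rB^s_{q,r}$ into the space on the
left. Combining \eqref{eq:trace} with Sobolev's embedding in space, we get
\begin{equation}\label{eq:gain}
\E_1^q\hookrightarrow\E_{1/2}^{\tilde q}\qquad
\text{if } q\leq\tilde q<\infty \text{ and } 1/q-1/\tilde q\leq1/3 .
\end{equation}
The interpolation inequality $\|z\|^2_{\E^q_{1/2}}\leq C\|z\|_{\E^q_1}\|z\|_{\E^q_0}$ and
Ehrling's inequality $\|z\|_q\leq\eta\|z\|_{\rH^{2,q}}+C_\eta\|z\|_2$ yield
\begin{equation}\label{eq:ehrling}
\|z\|_{\E^q_{1/2}}\leq\eta\|z\|_{\E^q_1}+C_\eta\|z\|_{\E^2_0}
\qquad\text{for } q\geq2,\ \eta>0 .
\end{equation}

\begin{lem}\label{lem:conv}
For $c>0$ the map $h\mapsto e^{-c\,\cdot}*h$, where
$(e^{-c\,\cdot}*h)(t)=\int_0^te^{-c(t-t')}h(t')\,dt'$, is bounded on $\rL^r_\mu(\R_+;E)$ for
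every Banach space $E$.
\end{lem}

\begin{proof}
The part of $h$ on $(0,1)$ contributes at most $Ce^{-ct}\|h\|_{\rL^1(0,1;E)}$, and
$\rL^r_\mu(0,1)\hookrightarrow\rL^1(0,1)$ since $\mu>1/r$. For the part on $(1,\infty)$, use
$t^{1-\mu}\leq(1+t-t')(t')^{1-\mu}$ for $t\geq t'\geq1$ and Young's inequality.
\end{proof}

For $s\neq1/q$ the space $\bZ^s_{q,r}$ is closed in $\rB^s_{q,r}$, so \eqref{eq:trace} implies
\begin{equation}\label{eq:buc}
\E^q_1\hookrightarrow\BUC([0,\infty);\bZ^s_{q,r}).
\end{equation}
The next lemma is needed only for the borderline value $s=1/q$.

\begin{lem}\label{lem:LM}
For $0<s<1$ we have $(\bX^q,\bV^q)_{s,r}\hookrightarrow\bZ^s_{q,r}$. For $s=1/q$ the two spaces
coincide, and \eqref{eq:buc} holds.
\end{lem}

\begin{proof}
Extend functions by zero across $\Sigma$, and by reflection and a cut-off across $\Gamma$.
This maps $\rL^q(\Omega)$ to $\rL^q(\R^3)$ and $\rH^{1,q}_\Sigma(\Omega)$ to $\rH^{1,q}(\R^3)$.
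Interpolation gives the embedding.

Conversely, let $s=1/q$, let $v$ be the fluid component of an element of $\bZ^s_{q,r}$, and let
$\tilde v\in\rB^s_{q,r}(\R^3)$ be an extension vanishing on $O_\Sigma$. As $v\in\rL^q_\sigma$, we
have $\dv\tilde v=0$ in $\Omega'=\Omega\cup\Sigma\cup O_\Sigma$. Let $\varphi_h$ be the flow of
a smooth, compactly supported field which equals the outer unit normal of $\Omega$ on
$\Sigma$ and the inner one on $\Gamma$. For small $h>0$, it maps the $h/2$-neighbourhood of
$\Omega$ into $\Omega'$ and that of $\Sigma$ into $O_\Sigma$. With a standard mollifier
$\rho_{h/4}$ of radius $h/4$, define
\[
P_ha=\det(D\varphi_h)(D\varphi_h)^{-1}(a\circ\varphi_h),\qquad R_ha=\rho_{h/4}*P_ha .
\]
By Piola's identity $\dv P_ha=\det(D\varphi_h)(\dv a)\circ\varphi_h$, the smooth field
$R_h\tilde v$ is solenoidal in $\Omega$. It also vanishes near $\Sigma$. Moreover, on $\R^3$,
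\[
\|a-R_ha\|_q+h\|R_ha\|_{\rH^{1,q}}\leq C\min\{\|a\|_q,\ h\|a\|_{\rH^{1,q}}\}.
\]
Apply this to both summands of an arbitrary decomposition of $\tilde v$. For small $h$, the
splitting $v=(v-R_h\tilde v)+R_h\tilde v$ then gives the estimate of $K$-functionals
\[
K(h,v;\rL^q_\sigma,\rL^q_\sigma\cap\rH^{1,q}_\Sigma)
\leq CK(h,\tilde v;\rL^q(\R^3),\rH^{1,q}(\R^3)).
\]
For all $h$ the left side is at most $\|v\|_q$. The components on $\Op$ are treated in the
same way with $P_ha=a\circ\varphi_h$. Hence $\bZ^s_{q,r}\hookrightarrow(\bX^q,\bV^q)_{s,r}$.

Finally, the abstract trace theorem gives
$\E^q_1\hookrightarrow\BUC([0,\infty);(\bX^q,\rH^{2,q}\cap\bV^q)_{s/2,r})$. Since
$\|z\|_{\rH^{1,q}}^2\leq C\|z\|_q\|z\|_{\rH^{2,q}}$, this trace space embeds into
$(\bX^q,\bV^q)_{s,r}$ by reiteration \cite[Section 1.10]{Tri:78}.
\end{proof}

\section{Statement of the main result}\label{sec:main}

\begin{thm}[Strong well-posedness]\label{thm:main}
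Let $q,r\in(1,\infty)$ and $\mu\in(1/r,1]$ be such that $s=2\mu-2/r$ satisfies
$s\geq3/q-1$ and $s\neq1+1/q$. Let
\[
u_0\in\rH^{1,q}_{\Gp}(\Op),\qquad u_0+\delta u_1,\ p_0\in\rB^s_{q,r,\Gp}(\Op),\qquad
v_0\in\rB^s_{q,r,\Gf}(\Of)\cap\rL^q_\sigma .
\]
If $s>1+1/q$, assume also that the data satisfy \eqref{eq:icc}, in the sense that on $\Gamma$
\begin{equation}\label{eq:comp}
\begin{gathered}
v_0\cdot n=(u_1-k\nabla p_0)\cdot n,\qquad (2\varepsilon(v_0)n)_\tau=-\beta(v_0-u_1)_\tau,\\
S(u_0+\delta u_1)n-\alpha p_0n=-p_0n-\beta(v_0-u_1)_\tau .
\end{gathered}
\end{equation}
\begin{enumerate}[(a)]
\item For some $T>0$, the problem \eqref{eq:biot}, \eqref{eq:nse}, \eqref{eq:icc},
\eqref{eq:ibc} has a solution with
\begin{gather*}
u\in\rH^{1,r}_\mu(0,T;\rH^{1,q}(\Op)),\qquad \pi\in\rL^r_\mu(0,T;\rH^{1,q}(\Of)),\\
(u+\delta\partial_tu,\,p,\,v)\in\rH^{1,r}_\mu(0,T;\bX^q)\cap\rL^r_\mu(0,T;\rH^{2,q})
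\cap\BUC([0,T);\bZ^s_{q,r}).
\end{gather*}
On every interval $(0,T)$ there is at most one solution in this class.
\item There is $\varrho>0$, independent of the data, such that one may take $T=\infty$ if
\[
N:=\|u_0\|_{\rH^{1,q}}
+\min\bigl\{\|u_1\|_{\rB^s_{q,r,\Gp}},\|u_0+\delta u_1\|_{\rB^s_{q,r,\Gp}}\bigr\}
+\|p_0\|_{\rB^s_{q,r,\Gp}}+\|v_0\|_{\rB^s_{q,r,\Gf}}<\varrho .
\]
Here the norm of $u_1$ is infinite if $u_1\notin\rB^s_{q,r,\Gp}$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:comparison}
We compare this with \cite[Theorem 4.1]{BHR:26}, where our $u_1,v_0$ are called $v_0,u_0^f$.
\begin{enumerate}[(a)]
\item \emph{Exponents.} The condition $s\geq3/q-1$ means
$\mu\geq\mu_c=\frac3{2q}-\frac12+\frac1r$. It is void for $q\geq3$, and $\mu_c\leq1$ means
$\frac2{3r}+\frac1q\leq1$. The condition $s\neq1+1/q$ means
$\mu\neq\frac12+\frac1{2q}+\frac1r$. So both cases of that theorem are covered, including the
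critical weight.

\item \emph{Data.} In \cite{BHR:26} the Besov regularity is assumed for $u_1$ rather than for
$u_0+\delta u_1$. For $s<1$ this is equivalent. For $s\geq1$ our condition is the necessary
one, as the conclusion at $t=0$ shows. The conclusion also forces \eqref{eq:comp}, and it
forces the normal trace of $v_0$ to vanish on $\Gf$, which we have built into
$\rL^q_\sigma$. Thus we exclude no data for which the conclusion can hold. The first entry of
the minimum in $N$ gives the smallness condition of \cite{BHR:26}, each datum being measured
in the norm of its space.

\item \emph{Model.} The elastic stress appears in \cite{BHR:26} both as a multiple of
$\varepsilon$ and in Lam\'e form. Allowing $\lambda_{\mathrm p}=0$ covers both. The normal is
said there to point out of $\Op$, which would replace $\beta$ by $-\beta$ in \eqref{eq:icc}.
We use the standard sign, for which friction dissipates energy. The stability argument of
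\cite{BHR:26} needs this sign as well; see Remark~\ref{rem:sign}.
\end{enumerate}
\end{rem}

\section{The model as a parabolic system with memory}\label{sec:memory}

Put $\kappa=1/\delta$, $w=\partial_tu+\kappa u$, $z=(w,p,v)$ and $z_0=(u_1+\kappa u_0,p_0,v_0)$.
The displacement and its time derivative $\dot u$ are recovered from
\begin{equation}\label{eq:u}
u=e^{-\kappa t}u_0+e^{-\kappa\,\cdot}*w,\qquad \dot u=w-\kappa u .
\end{equation}
If $u_0$ and $w$ vanish on $\Gp$, so does $u$. By Lemma~\ref{lem:conv},
\begin{equation}\label{eq:uest}
\|u\|_{\rH^{1,r}_\mu(\R_+;\rH^{1,q})}
\leq C\bigl(\|u_0\|_{\rH^{1,q}}+\|w\|_{\rL^r_\mu(\R_+;\rH^{1,q})}\bigr).
\end{equation}
We collect the principal parts in
\[
\cA(z,\pi)=-\bigl(\delta\dv S(w),\ k\Delta p,\ \dv\sigf\bigr),\qquad
\cB(z,\pi)=\bigl(\delta S(w)n,\ k\partial_np,\ \sigf n\bigr)\big|_\Gamma ,
\]
and, with a constant $\omega>0$ to be chosen, the remaining terms in
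\begin{align*}
F(u,z)&=\omega z+\bigl(\kappa\dot u-\alpha\nabla p,\ -\alpha\dv\dot u,\ 0\bigr),\\
G(u,z)&=\bigl((\alpha-1)pn-\beta(v-\dot u)_\tau,\ \ (\dot u-v)\cdot n,\ \
 -pn-\beta(v-\dot u)_\tau\bigr)\big|_\Gamma .
\end{align*}
Note that $\partial_tw=\partial_t^2u+\kappa\dot u$ and $\sigp=\delta S(w)-\alpha p\,\mathbb I$.
In view of \eqref{eq:buc} and \eqref{eq:uest}, a solution in the class of
Theorem~\ref{thm:main} is therefore the same as a pair $z\in\E^q_1(T)$,
$\pi\in\rL^r_\mu(0,T;\rH^{1,q})$ satisfying
\begin{equation}\label{eq:lin}
(\partial_t+\omega)z+\cA(z,\pi)=F(u,z)+(0,0,f),\qquad \cB(z,\pi)=G(u,z),\qquad z(0)=z_0,
\end{equation}
with $u$ given by \eqref{eq:u} and $f=-v\cdot\nabla v$. The term $\omega z$ occurs on both
sides, so \eqref{eq:lin} does not depend on $\omega$.

\section{Linearization}\label{sec:lin}

We now regard $f$ in \eqref{eq:lin} as given. The left-hand sides define the problem
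\begin{equation}\label{eq:dec}
(\partial_t+\omega)z+\cA(z,\pi)=h,\qquad\cB(z,\pi)=g,\qquad z(0)=z_0 .
\end{equation}
It consists of three independent equations: a parabolic Lam\'e system, a heat equation and a
Stokes system. Each has Neumann data on $\Gamma$ and zero Dirichlet data on the other
boundary components. The usual space for the Neumann data is
\[
\F^q=\mathrm F^{1/2-1/(2q)}_{r,q,\mu}(\R_+;\rL^q(\Gamma))
\cap\rL^r_\mu(\R_+;\rB^{1-1/q}_{q,q}(\Gamma)),
\]
with a weighted Triebel--Lizorkin space in time. We use only that smooth functions on
$\Gamma$ are multipliers of $\F^q$, and that the trace on $\Gamma$ from either side is bounded
from $\E^q_{1/2}$ to $\F^q$; see \cite[Section 6.2]{PS:16}. Together with \eqref{eq:uest}, this
gives
\begin{equation}\label{eq:lower}
\|F(u,z)\|_{\E^q_0}+\|G(u,z)\|_{\F^q}\leq C\bigl(\|u_0\|_{\rH^{1,q}}+\|z\|_{\E^q_{1/2}}\bigr).
\end{equation}
For fixed $r$ and $\mu$, call $q$ \emph{regular} if $s\notin\{1/q,1+1/q\}$. At most one
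$q\in(1,\infty)$ is not regular.

\begin{prop}[Classical maximal regularity]\label{prop:classical}
Let $q$ be regular and $\omega$ sufficiently large. Let $h\in\E^q_0$,
$g=(g_1,g_2,g_3)\in\F^q$ and $z_0=(w_0,p_0,v_0)\in\bZ^s_{q,r}$. If $s>1+1/q$, assume that
\[
\delta S(w_0)n=g_1(0),\qquad k\partial_np_0=g_2(0),\qquad
(2\varepsilon(v_0)n)_\tau=g_3(0)_\tau\qquad\text{on }\Gamma.
\]
Then \eqref{eq:dec} has a solution with
\[
\|z\|_{\E^q_1}+\|\pi\|_{\rL^r_\mu(\R_+;\rH^{1,q})}
\leq C\bigl(\|h\|_{\E^q_0}+\|g\|_{\F^q}+\|z_0\|_{\bZ^s_{q,r}}\bigr),
\]
and this estimate holds for each of the three equations separately. Solutions in this class
are unique on every interval $(0,T)$, $T\leq\infty$.
\end{prop}

For the heat and Lam\'e equations see \cite[Theorem 6.3.2 and Section 7.1]{PS:16} and also
\cite{DHP:07,Lin:20}. For the Stokes system see \cite[Theorem 7.3.1]{PS:16}, which goes back
to \cite{BP:07}. The Dirichlet and Neumann conditions are imposed on different components of
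the boundary, so they never meet in the localization. Uniqueness on bounded intervals
expresses that the three homogeneous problems are governed by analytic semigroups.

At most three values of $q$ will occur together, and we fix $\omega$ large enough for all of
them. Let $q$ be regular, $z\in{}_0\E^q_1$ and $u=e^{-\kappa\,\cdot}*w$. We define
$\cK z\in{}_0\E^q_1$ as the solution of \eqref{eq:dec} with
\[
h=F(u,z),\qquad g=G(u,z),\qquad z_0=0 .
\]
The compatibility conditions hold. Indeed, they arise only if $s>1$, and then the traces of
$z$ and $u$ on $\Gamma$ are continuous in $t$ by \eqref{eq:trace} and \eqref{eq:uest}, so that
$g(0)=0$.

\begin{lem}\label{lem:K}
Let $q$ be regular.
\begin{enumerate}[(i)]
\item $\|\cK z\|_{\E^q_1}\leq C\|z\|_{\E^q_{1/2}}$ for $z\in{}_0\E^q_1$.
\item If $\tilde q\geq q$ is regular and $1/q-1/\tilde q\leq1/3$, then
$\cK\colon{}_0\E^q_1\to{}_0\E^{\tilde q}_1$ is bounded.
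\item If $z=0$ on $(0,T)$, then $\cK z=0$ on $(0,T)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{eq:lower} and Proposition~\ref{prop:classical}. By
\eqref{eq:gain}, the same two results apply with $\tilde q$ in place of $q$. The solution so
obtained lies in $\E^{\tilde q}_1\subset\E^q_1$, and hence equals $\cK z$. This proves (ii). In
(iii), $u$, $F$ and $G$ vanish on $(0,T)$, and uniqueness for \eqref{eq:dec} applies.
\end{proof}

\section{The energy estimate}\label{sec:energy}

The following estimate is the only place where the precise form of the coupling matters.

\begin{prop}\label{prop:energy}
Let $q\geq2$ be regular. There are $c,C>0$ such that for all $\theta\in[0,1]$ and
$z\in{}_0\E^q_1$,
\[
\|z(t)\|_2\leq C\int_0^te^{-c(t-t')}\bigl(\|\partial_ty(t')\|_2+\|y(t')\|_{\rH^2}\bigr)\,dt',
\qquad\text{where } y=z-\theta\cK z .
\]
\end{prop}

Here $\rH^m=\rH^{m,2}$. Let $(\cdot,\cdot)$ be the $\rL^2$ inner product. For
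$\phi=(\phi_1,\phi_2,\phi_3)\in\bV^2$ put
\begin{gather*}
\fe(u,\phi_1)=(S(u),\varepsilon(\phi_1)),\qquad
\fa(z,\phi)=\delta\,\fe(w,\phi_1)+k(\nabla p,\nabla\phi_2)+2(\varepsilon(v),\varepsilon(\phi_3)),\\
\langle g,\phi\rangle=\int_\Gamma g_1\cdot\phi_1+g_2\phi_2-g_3\cdot\phi_3 .
\end{gather*}
By the inequalities of Korn and Poincar\'e, $\fe$ is coercive on $\rH^1_{\Gp}(\Op)^3$ and $\fa$
is coercive on $\bV^2$. The outer normal on $\Gamma$ is $-n$ for $\Op$ and $n$ for $\Of$, and
$\dv\phi_3=0$. Green's formula therefore reads
\begin{equation}\label{eq:green}
(\cA(z,\pi),\phi)=\fa(z,\phi)+\langle\cB(z,\pi),\phi\rangle .
\end{equation}
The function $G(u,z)$ depends only on $U:=(\dot u,p,v)$. Hence
\[
\fc(U,\phi):=\alpha(\nabla p,\phi_1)+\alpha(\dv\dot u,\phi_2)+\langle G(u,z),\phi\rangle
\]
defines a bounded bilinear form on $\bV^2$.

\begin{lem}\label{lem:cancel}
For $U=(\dot u,p,v)\in\bV^2$ we have $\fc(U,U)=\beta\int_\Gamma|(v-\dot u)_\tau|^2\geq0$.
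\end{lem}

\begin{proof}
The two volume terms add up to
$\alpha\int_{\Op}\dv(p\dot u)=-\alpha\int_\Gamma p\,\dot u\cdot n$. On the other hand,
\begin{align*}
\langle G,U\rangle
&=\int_\Gamma(\alpha-1)p\,\dot u\cdot n+p\,(\dot u-v)\cdot n+p\,v\cdot n
  +\beta(v-\dot u)_\tau\cdot(v-\dot u)\\
&=\alpha\int_\Gamma p\,\dot u\cdot n+\beta\int_\Gamma|(v-\dot u)_\tau|^2. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
All constants below are independent of $\theta$. By \eqref{eq:green} and the definition of
$\cK$, we have for almost every $t$ and all $\phi\in\bV^2$
\[
((\partial_t+\omega)\cK z,\phi)+\fa(\cK z,\phi)=\omega(z,\phi)+\kappa(\dot u,\phi_1)-\fc(U,\phi).
\]
Multiply by $\theta$, and insert $\theta\cK z=z-y$ and $z=U+\kappa\bar u$, where
$\bar u=(u,0,0)$. Since $\delta\kappa=1$, the result is
\begin{equation}\label{eq:weak}
(\partial_tU,\phi)+\fb_\theta(U,\phi)+\fe_\theta(u,\phi_1)
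=((\partial_t+\omega)y,\phi)+\fa(y,\phi)=:\ell(\phi),
\end{equation}
where
\begin{align*}
\fb_\theta(U,\phi)&=\fa(U,\phi)+\theta\,\fc(U,\phi)
 +(1-\theta)\bigl[\omega(U,\phi)+\kappa(\dot u,\phi_1)\bigr],\\
\fe_\theta(u,\phi_1)&=\fe(u,\phi_1)+(1-\theta)\omega\kappa\,(u,\phi_1).
\end{align*}
By Lemma~\ref{lem:cancel}, $\fb_\theta(U,U)\geq\fa(U,U)$. So both forms are bounded and
coercive in the $\rH^1$-norm, uniformly in $\theta$, and $\fe_\theta$ is symmetric.

For $\eta\in(0,1)$ take $\phi=U+\eta\bar u$ in \eqref{eq:weak}, and set
\[
E=\tfrac12\|U\|_2^2+\tfrac12\fe_\theta(u,u)+\eta(\dot u,u).
\]
As $q\geq2$, the functions $U$ and $y$ are locally absolutely continuous on $[0,\infty)$ with
values in $\rL^2$, and so is $u$ with values in $\rH^1$. We obtain
\[
E'+\fb_\theta(U,U)+\eta\,\fe_\theta(u,u)
=\eta\|\dot u\|_2^2-\eta\,\fb_\theta(U,\bar u)+\ell(\phi).
\]
By Young's inequality,
$\eta|\fb_\theta(U,\bar u)|\leq\frac12\fb_\theta(U,U)+C\eta^2\|u\|^2_{\rH^1}$. Hence, for a fixed
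small $\eta$, the energy $E$ is comparable to $\|U\|_2^2+\|u\|_{\rH^1}^2$, and there is $c_0>0$
with
\[
E'+c_0\bigl(\|U\|_{\rH^1}^2+\|u\|_{\rH^1}^2\bigr)\leq\ell(\phi)
\leq C\|\partial_ty\|_2E^{1/2}+C\|y\|_{\rH^1}\bigl(\|U\|_{\rH^1}+\|u\|_{\rH^1}\bigr).
\]
Apply Young's inequality to the last term and use $\|y\|^2_{\rH^1}\leq C\|y\|_{\rH^2}\|y\|_2$.
For some $c>0$ this gives
\[
E'+2cE\leq C\|\partial_ty\|_2E^{1/2}+C\|y\|_{\rH^2}\|y\|_2 .
\]
Since $(\|y\|_2^2)'\leq2\|\partial_ty\|_2\|y\|_2$, the function $H=E+\|y\|_2^2$ satisfies
\[
H'+2cH\leq Cm\,H^{1/2},\qquad H(0)=0,\qquad m:=\|\partial_ty\|_2+\|y\|_{\rH^2}.
\]
Thus $\frac{d}{dt}(e^{2ct}H+\gamma)^{1/2}\leq Ce^{ct}m$ for every $\gamma>0$. Integrating and
letting $\gamma\to0$, we find $H^{1/2}\leq Ce^{-c\,\cdot}*m$. The claim follows because
$\|z\|_2\leq CH^{1/2}$.
\end{proof}

\section{Maximal regularity}\label{sec:mr}

We now solve the coupled linear problem on the half-line. The restriction $s\geq3/q-1$ plays
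no role in this section.

\begin{thm}\label{thm:mr}
Let $s\neq1+1/q$, $u_0\in\rH^{1,q}_{\Gp}(\Op)$, $z_0\in\bZ^s_{q,r}$ and $f\in\E^q_0$. Assume
\eqref{eq:comp} if $s>1+1/q$. Then \eqref{eq:lin}, with $u$ given by \eqref{eq:u}, has a
solution on $\R_+$ with
\[
\|z\|_{\E^q_1}+\|\pi\|_{\rL^r_\mu(\R_+;\rH^{1,q})}
\leq C\bigl(\|u_0\|_{\rH^{1,q}}+\|z_0\|_{\bZ^s_{q,r}}+\|f\|_{\E^q_0}\bigr).
\]
Solutions in this class are unique on every interval $(0,T)$, $T\leq\infty$.
\end{thm}

We first invert $I-\cK$.

\begin{lem}\label{lem:inverse}
Let $q$ be regular. Then $I-\cK$ is an isomorphism of ${}_0\E^q_1$. If $z\in{}_0\E^q_1$ and
$z=\cK z$ on $(0,T)$, then $z=0$ on $(0,T)$.
\end{lem}

\begin{proof}
Let $q\geq2$, $\theta\in[0,1]$ and $y=z-\theta\cK z$. Proposition~\ref{prop:energy} and
Lemma~\ref{lem:conv} give $\|z\|_{\E^2_0}\leq C\|y\|_{\E^q_1}$. By Lemma~\ref{lem:K}(i) and
\eqref{eq:ehrling},
\[
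\|z\|_{\E^q_1}\leq\|y\|_{\E^q_1}+C\|z\|_{\E^q_{1/2}}
\leq\|y\|_{\E^q_1}+\tfrac12\|z\|_{\E^q_1}+C\|z\|_{\E^2_0}.
\]
Therefore $\|z\|_{\E^q_1}\leq C\|(I-\theta\cK)z\|_{\E^q_1}$, with $C$ independent of $\theta$. At
$\theta=0$ the operator is the identity. By the method of continuity
\cite[Theorem 5.2]{GT:01}, it is invertible at $\theta=1$. The second claim is contained in
Proposition~\ref{prop:energy}.

Let $q<2$. Define $1/q_j=1/q-j\vartheta$ for $j=1,2$, with $\vartheta$ slightly below $1/4$
chosen so that $q_1,q_2$ are regular and $q_2\geq2$. By Lemma~\ref{lem:K}(ii), $\cK^2$ maps
${}_0\E^q_1$ boundedly into ${}_0\E^{q_2}_1$, where $I-\cK$ is invertible. So $(I-\cK)z=y$ is
solved by
\[
z=y+\cK y+(I-\cK)^{-1}\cK^2y .
\]
If $z=\cK z$ on $(0,T)$, then $z=\cK^2z=\cK^3z$ there by Lemma~\ref{lem:K}(iii). The first case,
applied to $\cK^2z\in{}_0\E^{q_2}_1$, shows that $z=0$ on $(0,T)$. Taking $T=\infty$ gives
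injectivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mr}]
\emph{Step 1: regular $q$.} Let
$\zeta\in\rH^{1,r}_\mu(\R_+;\rL^q)\cap\rL^r_\mu(\R_+;\rH^{2,q})$ with $\zeta(0)=z_0$, and define
$u$ by \eqref{eq:u} from $u_0$ and the first component of $\zeta$. Let $\Psi(\zeta)\in\E^q_1$
solve \eqref{eq:dec} with initial value $z_0$ and
\[
h=F(u,\zeta)+(0,0,f),\qquad g=G(u,\zeta).
\]
The compatibility conditions of Proposition~\ref{prop:classical} are exactly \eqref{eq:comp}.
The solutions of \eqref{eq:lin} are the fixed points of $\Psi$.

Choose $\zeta$ by means of the right inverse in \eqref{eq:trace}, and put
$\hat z=\Psi(\zeta)$. For $z'\in{}_0\E^q_1$ we have $\Psi(\hat z+z')=\Psi(\hat z)+\cK z'$, and
$\Psi(\hat z)-\hat z\in{}_0\E^q_1$. Hence
\[
z=\hat z+(I-\cK)^{-1}\bigl(\Psi(\hat z)-\hat z\bigr)
\]
is a fixed point. The estimates for $z$, and then for $\pi$, follow from
Lemma~\ref{lem:inverse}, Proposition~\ref{prop:classical} and \eqref{eq:lower}.

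Given two solutions on $(0,T)$, extend their difference to some $z\in{}_0\E^q_1$. By uniqueness
for \eqref{eq:dec}, $z=\cK z$ on $(0,T)$. So $z=0$ there by Lemma~\ref{lem:inverse}, and the
pressures agree as well.

\emph{Step 2: $s=1/q$.} We keep $q,\mu$ fixed and interpolate in $r$. Choose $1<r_0<r<r_1$ with
$1/r_0+1/r_1=2/r$, so close to $r$ that $s_j=2\mu-2/r_j\in(0,1)$. Step~1 applies to $r_0$ and
$r_1$. By Lemma~\ref{lem:LM}, the linear solution map
$(u_0,z_0,t^{1-\mu}f)\mapsto t^{1-\mu}(z,\partial_tz,\pi)$ is bounded as a map
\[
\rH^{1,q}_{\Gp}\times(\bX^q,\bV^q)_{s_j,r_j}\times\rL^{r_j}(\R_+;\rL^q)\longrightarrow
\rL^{r_j}(\R_+;\rH^{2,q}\times\rL^q\times\rH^{1,q}),\qquad j=0,1 .
\]
On bounded intervals, the solution classes for $r$ and $r_1$ are contained in that for $r_0$.
This gives uniqueness for $r$, and shows that the two maps agree on common data. Now apply
the functor $(\cdot,\cdot)_{1/2,r}$. It turns the spaces $\rL^{r_j}$ into $\rL^r$ and, by
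reiteration, the middle factors into $(\bX^q,\bV^q)_{s,r}$; see
\cite[Sections 1.18.4 and 1.10.2]{Tri:78}. By Lemma~\ref{lem:LM}, the latter space is
$\bZ^s_{q,r}$.
\end{proof}

\section{Strong well-posedness}\label{sec:wp}

The nonlinearity involves only $v$, so we look for a fixed point in this variable alone. For
$T\leq\infty$ let $\Y_T$ be the Banach space of vector fields with finite norm
\[
\|v\|_{\Y_T}=\|t^{(1-\mu)/2}v\|_{\rL^{2r}(0,T;\rH^{1+s/2,q}(\Of))}.
\]
Estimates of the following kind are well known, see \cite{PSW:18}. We include the proof.

\begin{lem}\label{lem:bilinear}
Let $s\geq3/q-1$. Then $\|v\cdot\nabla v'\|_{\rL^r_\mu(0,T;\rL^q)}\leq C\|v\|_{\Y_T}\|v'\|_{\Y_T}$
with $C$ independent of $T$. Moreover, $\|v\|_{\Y_\infty}\leq C\|(0,0,v)\|_{\E^q_1}$.
\end{lem}

\begin{proof}
Define $a,b\in(q,\infty)$ by $\frac1a=\frac{s/2}{(1+s)q}$ and $\frac1b=\frac{1+s/2}{(1+s)q}$. Then
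$\frac1a+\frac1b=\frac1q$. Since $\frac3q\leq1+s$, we have
$\frac3q-\frac3a=\frac3b\leq1+\frac s2$ and $\frac3q-\frac3b=\frac3a\leq\frac s2$. Sobolev's
embedding gives
\[
\|v\cdot\nabla v'\|_q\leq\|v\|_a\|\nabla v'\|_b\leq C\|v\|_{\rH^{1+s/2,q}}\|v'\|_{\rH^{1+s/2,q}},
\]
and H\"older's inequality in time proves the first claim. Next,
$(\rB^s_{q,r},\rH^{2,q})_{1/2,1}=\rB^{1+s/2}_{q,1}\hookrightarrow\rH^{1+s/2,q}$, so that
$\|v\|^2_{\rH^{1+s/2,q}}\leq C\|v\|_{\rB^s_{q,r}}\|v\|_{\rH^{2,q}}$. Take the $\rL^r_\mu$-norm and
use \eqref{eq:trace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $z_*=(w_*,p_*,v_*)$ be the solution of \eqref{eq:lin} with the given data and $f=0$. For
$v,v'\in\Y_T$, solve \eqref{eq:lin} with zero initial data and with $f=-v\cdot\nabla v'$,
extended by zero beyond $T$. Let $Q(v,v')$ be the fluid velocity of this solution. By
Theorem~\ref{thm:mr} and Lemma~\ref{lem:bilinear}, $v_*\in\Y_\infty$ and
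\[
\|Q(v,v')\|_{\Y_T}\leq M\|v\|_{\Y_T}\|v'\|_{\Y_T},
\]
with $M$ independent of $T\leq\infty$. By Section~\ref{sec:memory} and Theorem~\ref{thm:mr},
strong solutions on $(0,T)$ correspond one-to-one to solutions $v\in\Y_T$ of
\begin{equation}\label{eq:fp}
v=v_*+Q(v,v).
\end{equation}
Indeed, given such a $v$, one recovers $z$, $\pi$ and $u$ by solving \eqref{eq:lin} with
$f=-v\cdot\nabla v$.

\emph{Existence.} If $4M\|v_*\|_{\Y_T}<1$, the right-hand side of \eqref{eq:fp} is a
contraction of the closed ball of radius $2\|v_*\|_{\Y_T}$ in $\Y_T$. This condition holds for
small $T$ by dominated convergence.

\emph{Uniqueness.} Let $v,v'$ solve \eqref{eq:fp} on $(0,T)$. Suppose that $d=v-v'$ vanishes on
$(0,t_0)$, where $0\leq t_0<T$. From $d=Q(d,v)+Q(v',d)$ we get, for $t_0<t<T$,
\[
\|d\|_{\Y_t}\leq M\bigl(\|\mathbf 1_{(t_0,t)}v\|_{\Y_t}+\|\mathbf 1_{(t_0,t)}v'\|_{\Y_t}\bigr)
\|d\|_{\Y_t}.
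\]
The bracket tends to zero as $t\downarrow t_0$, so $d$ vanishes on a longer interval. Hence
$d=0$ on $(0,T)$. This proves (a).

\emph{Small data.} It suffices to show that $\|v_*\|_{\Y_\infty}\leq CN$, for then the existence
argument works with $T=\infty$ when $N$ is small. If $s<1$, then
$\rH^{1,q}_{\Gp}\hookrightarrow\rB^s_{q,r,\Gp}$. Hence $\|z_0\|_{\bZ^s_{q,r}}\leq CN$, and the
bound follows from Theorem~\ref{thm:mr} and Lemma~\ref{lem:bilinear}.

If $s\geq1$, then $N$ need not control $\|z_0\|_{\bZ^s_{q,r}}$. Choose
$s'\in(s-1,1)\setminus\{1/q\}$ and put $\nu=s'/2+1/r$, so that $0<\mu-\nu<1/2$ and
$\|z_0\|_{\bZ^{s'}_{q,r}}\leq CN$. Theorem~\ref{thm:mr} with the weight $\nu$ produces the same
solution $z_*$, by uniqueness on bounded intervals. With \eqref{eq:trace} it gives
\[
\|z_*\|_{\rH^{1,r}_\nu(\R_+;\rL^q)}+\|z_*\|_{\rH^{1/2,r}_\nu(\R_+;\rH^{1,q})}\leq CN .
\]
For $0\leq\mu-\nu\leq1/2$ and $a\in\{0,1/2\}$, the weighted Sobolev embedding
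\cite[Corollary 1.4]{MV:12} and even reflection give
$\rH^{a+1/2,r}_\nu(\R_+;E)\hookrightarrow\rH^{a,r}_\mu(\R_+;E)$ for $E=\rL^q$ and $E=\rH^{1,q}$.
Thus $\|z_*\|_{\E^q_{1/2}}\leq CN$ for the original weight $\mu$. The Stokes part of
Proposition~\ref{prop:classical} and \eqref{eq:lower} now yield
\[
\|(0,0,v_*)\|_{\E^q_1}
\leq C\bigl(\|v_0\|_{\rB^s_{q,r}}+\|u_0\|_{\rH^{1,q}}+\|z_*\|_{\E^q_{1/2}}\bigr)\leq CN .
\]
By Lemma~\ref{lem:bilinear}, this proves (b).
\end{proof}

\begin{rem}[The sign of the friction]\label{rem:sign}
Reversing $n$ in \eqref{eq:icc} amounts to taking $\beta<0$. Part (a) of
Theorem~\ref{thm:main} remains true in this case. Indeed, the trace inequality gives
$\fb_\theta(U,U)\geq\frac12\fa(U,U)-C\|U\|_2^2$, so Proposition~\ref{prop:energy} holds with some
$c\in\R$. Lemma~\ref{lem:conv} holds on $(0,1)$ for every real $c$, and the proof of (a) goes
through with $(0,1)$ in place of $\R_+$. If $|\beta|$ is small, $\fb_\theta$ is still coercive
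and (b) holds too.

For large negative $\beta$ we do not claim (b), and the linear stability on which
\cite{BHR:26} relies can fail. To see this, let $\Op,\Of$ be concentric spherical shells and
$p=\pi=0$. Put $u=\lambda^{-1}e^{\lambda t}A$ and $v=e^{\lambda t}B$, where
$A=a(|x|)\,e_3\times x$ and $B=b(|x|)\,e_3\times x$ vanish on $\Gp$ and $\Gf$, respectively. On
such fields the linear system is the Euler--Lagrange equation of the quadratic form
\[
\lambda\bigl(\|A\|_2^2+\|B\|_2^2\bigr)+(\delta+\lambda^{-1})\,\fe(A,A)
+2\|\varepsilon(B)\|_2^2+\beta\|A-B\|^2_{\rL^2(\Gamma)} .
\]
If $-\beta$ is large, the lowest eigenvalue of this form is negative at $\lambda=1$. It is
continuous in $\lambda$ and positive for large $\lambda$. So it vanishes at some $\lambda>1$,
which gives an exponentially growing solution.
\end{rem}

\end{document}
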